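\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sL}{\mathsf L}
\newcommand{\set}{\mathrm{Set}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\sdot}{S_\bullet}
\newcommand{\Pl}{P^{\vartriangleleft}}
\newcommand{\Prt}{P^{\vartriangleright}}
\newcommand{\cube}[2]{\langle #1;#2\rangle}
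\DeclareMathOperator{\id}{id}

\begin{document}
\title{Higher Segal objects and the Waldhausen construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer classified 2-Segal sets, and later 2-Segal objects, as $\sdot$-constructions of augmented stable double categories. We extend this classification to $d$-Segal objects, for every $d\geq2$, in any $\infty$-category with finite limits. For sets, the augmentation consists of distinguished bisimplices of total degree at most $d-2$, and this bound is sharp. We also show that the original functors are inverse exactly on the unital simplicial objects, with no Segal condition, and we classify lower 2-Segal sets and spaces by double categories satisfying half of the stability axiom.
\end{abstract}

\maketitle

Waldhausen's $\sdot$-construction \cite{Wald} turns an exact category into a simplicial space. Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock, and Tonks \cite{GKT1} found that this simplicial space is 2-Segal. A converse is due to Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer \cite{BOORS1}: every unital 2-Segal set is the $\sdot$-construction of an augmented stable double category, and the correspondence is an equivalence of categories.

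That theorem has since been strengthened in several ways. Its authors proved a homotopical version \cite{BOORS2}; see \cite{Rov} for an $\infty$-categorical account. Feller, Garner, Kock, Proulx, and Weber showed that 2-Segal spaces are always unital \cite{FGKPW}. Kock and Mikhail \cite{KM} derived the theorem from an equivalence for simplicial maps, in which a bisimplicial space carries the source and target of the map as an extra column and row, together with so-called abacus maps.

The 2-Segal condition belongs to a hierarchy of $d$-Segal conditions, which become weaker as $d$ grows. Examples for $d>2$ include the higher Waldhausen constructions of abelian categories \cite{Pog}, Eilenberg--Mac\,Lane complexes \cite{DJW}, and finite partial groups \cite{HL}. In this paper we extend the equivalence of \cite{BOORS1,BOORS2} to the whole hierarchy.

Let us describe the input informally. It is a bisimplicial object $Y$, and we think of an element of $Y_{a,b}$ as a grid of height $a$ and width $b$, which has \emph{degree} $a+b$. There are three axioms.
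\begin{itemize}
\item $Y$ is \emph{double $(d-1)$-Segal}: its rows and columns satisfy a $(d-1)$-Segal condition.
\item $Y$ is \emph{stable}: in the finitely many bidegrees with $a,b<d\leq a+b$, a grid is determined by its even faces, and also by its odd faces.
\item $Y$ is \emph{augmented}: some grids are marked, subject to a closure condition, and a grid of degree at most $d-2$ extends to a marked one by a unique new bottom row, and also by a unique new left column.
\end{itemize}
For $d=2$ these are the axioms of an augmented stable double category, and a grid is marked when its lower left corner is a zero object. The following statement combines Theorem~\ref{thm:main}, Proposition~\ref{prop:discrete}, and Example~\ref{ex:sharp}.

\begin{mainthm}
Let $d\geq2$ and let $\cC$ be an $\infty$-category with finite limits. The functor $\sdot$ is an equivalence from the augmented stable double $(d-1)$-Segal objects of $\cC$ to the $d$-Segal objects of $\cC$, and its inverse is a path construction.

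When $\cC$ is the category of sets, the augmentation is determined by the marked grids of degree at most $d-2$. With any smaller bound, the path construction is not fully faithful on $d$-Segal sets.
\end{mainthm}

Thus zero objects alone are not enough for $d>2$. It is natural to ask how far they do suffice, and Theorem~\ref{thm:unital} gives the exact answer.

\begin{thmA}
For the functors $\cP$ and $\sdot$ of \cite{BOORS2}, the unit $X\to\sdot\cP X$ is an equivalence if and only if the simplicial object $X$ is unital. No Segal condition is needed.
\end{thmA}

One can also keep double categories as the input and weaken stability. In a category with cofibrations, a pushout square is determined by its span but need not be determined by its cospan, and the $\sdot$-construction is in general only lower 2-Segal \cite{Car}. Ozornova and Rovelli call such inputs \emph{semi-stable}. They expect every semi-stable augmented double Segal space to have a lower 2-Segal $\sdot$-construction, and they ask, for the iterated construction, whether one obtains an equivalence \cite[Expectation 1.22, Question 2.15]{OR}. In Section~\ref{sec:onesided} we confirm the expectation, answer the question negatively, and prove a corrected equivalence.

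\begin{thmB}
A simplicial set or space is lower 2-Segal if and only if it is the $\sdot$-construction of a semi-stable augmented double Segal set or space. The functor $\sdot$ is not an equivalence on these inputs, but it restricts to an equivalence on those whose vertical category is presented by cokernels.
\end{thmB}

All three results use a formula for $S_n$ as an iterated pullback (Proposition~\ref{prop:zigzag}), modelled on the codiagonal of Artin and Mazur \cite{AM}. For the Main Theorem, most of the work is to propagate stability and augmentation from low degrees to all degrees, which we do in Section~\ref{sec:double}. We rely on Walde's description of the higher Segal conditions by cubes \cite{Walde}, and we adapt the technique of sliding gapped sets from \cite[Lemma 3.9]{HL} and the Wiggle Lemma of \cite{Hack}. Three examples are introduced in Section~\ref{sec:ex} and taken up again in Section~\ref{sec:ex2}.

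\section{Some background on higher Segal objects}

Throughout, $\cC$ is an $\infty$-category with finite limits, such as that of sets or of spaces, and $d\geq2$. We regard simplicial objects as functors on all finite nonempty linear orders, and write $*$ for ordinal sum.

For a finite set $I$, an \emph{$I$-cube} is a functor $U$ from the poset of subsets of $I$ to $\cC$. It is \emph{cartesian} if $U_\emptyset\to\lim_{J\neq\emptyset}U_J$ is an equivalence. A map $U\to V$ of $I$-cubes is a cube of one dimension more, and we call the map cartesian if that cube is. Equivalently, the square formed by the comparison maps of $U$ and $V$ is a pullback. The usual properties of pullbacks give the following facts; compare \cite[\S3.1]{HL}.

\begin{lem}\label{lem:cubes}
Let $f\colon U\to V$ and $g\colon V\to W$ be maps of $I$-cubes.
\begin{enumerate}
\item[(a)] If $V$ is cartesian, then $U$ is cartesian if and only if $f$ is.
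\item[(b)] If $g$ is cartesian, then $f$ is cartesian if and only if $gf$ is.
\item[(c)] If $f_J$ is an equivalence for all $J\neq\emptyset$, then $f$ is cartesian if and only if $f_\emptyset$ is an equivalence.
\item[(d)] If $K\subseteq I$ and all faces of $U$ in the directions $K$ are cartesian, then so is $U$.
\item[(e)] A retract of a cartesian cube is cartesian.
\end{enumerate}
\end{lem}

A proper subset $I$ of a linear order $T$ is \emph{gapped} if it contains no two consecutive elements. For a simplicial object $X$, let $X\cube TI$ be the $I$-cube $J\mapsto X(T\setminus J)$. We use the following form of the higher Segal conditions, taken from \cite{HL,Hack}. It agrees with the definition by cyclic polytopes by the results of \cite{Walde,Pog}.

\begin{defn}\label{def:segal}
Let $k\geq1$, and consider the cubes $X\cube TI$ with $I$ gapped and $|I|=k+1$. The simplicial object $X$ is
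\begin{itemize}
\item \emph{lower $(2k-1)$-Segal} if all of them are cartesian;
\item \emph{lower $2k$-Segal} if those with $\min T\notin I$ are cartesian;
\item \emph{upper $2k$-Segal} if those with $\max T\notin I$ are cartesian;
\item \emph{upper $(2k+1)$-Segal} if those with $\min T,\max T\notin I$ are cartesian.
\end{itemize}
It is \emph{$d$-Segal} if it is both lower and upper $d$-Segal. We write $\Seg_d(\cC)$ for the full subcategory of $d$-Segal objects.
\end{defn}

The lower 1-Segal objects are the usual Segal objects. A lower or upper $(d-1)$-Segal object is $d$-Segal \cite[Proposition 2.10]{Pog}. The path spaces of $X$ are $\Pl X=X([0]*-)$ and $\Prt X=X(-*[0])$. By definition, $X$ is lower 2-Segal exactly when $\Pl X$ is Segal.

To treat even and odd $d$ together, define the \emph{weight} $w(I)$ of a gapped set $I\subset T$ to be the number of pairs of consecutive elements of $T$ which meet $I$. An endpoint of $T$ lying in $I$ contributes $1$, and every other element of $I$ contributes $2$.

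\begin{lem}\label{lem:weight}
A simplicial object $X$ is $d$-Segal if and only if $X\cube TI$ is cartesian for every gapped $I$ with $w(I)>d$.
\end{lem}

\begin{proof}
For $d=2k$, the inequality says that $|I|\geq k+2$, or that $|I|=k+1$ and $I$ contains at most one endpoint. For $d=2k+1$, it says that $|I|\geq k+2$, or that $|I|=k+1$ and $I$ contains no endpoint. So the sets which occur in the definition of $d$-Segal have weight greater than $d$, and each gapped $I$ with $w(I)>d$ contains such a set $K$. Deleting elements of $I\setminus K$ from $T$ does not change the neighbours of any element of $K$, so Lemma~\ref{lem:cubes}(d) applies.
\end{proof}

\begin{defn}
A simplicial object $X$ is \emph{unital} if, for all $0\leq i\leq n$, the degeneracy $s_i$ induces an equivalence $X_n\to X_{n+1}\times_{X_{\{i,i+1\}}}X_0$.
\end{defn}

We do not assume here that $X$ is 2-Segal; such objects are called \emph{stiff} in \cite{GKT2}. Higher Segal objects need not be unital, and the next lemma is the substitute. Its proof is the retract argument of \cite{FGKPW}, which was extended to cubes in \cite{Walde}.

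\begin{lem}\label{lem:deg}
Let $P$ and $Q$ be finite linear orders, possibly empty, and let $I\subseteq P\sqcup Q$. If $X\cube{P*[3]*Q}{I\cup\{1\}}$ is cartesian, where $1\in[3]$, then so is the degeneracy map
\[X\cube{P*[0]*Q}{I}\longrightarrow X\cube{P*[1]*Q}{I}.\]
\end{lem}

\begin{proof}
The hypothesis says that $d_1\colon X\cube{P*[3]*Q}{I}\to X\cube{P*[2]*Q}{I}$ is cartesian. By Lemma~\ref{lem:cubes}(b), so is its section $s_1$. The arrow $[1]\to[0]$ is a retract of the codegeneracy $s^1\colon[3]\to[2]$: include $[1]$ as $\{1,2\}$, and retract by sending $0,1$ to $0$ and $2,3$ to $1$. Now apply Lemma~\ref{lem:cubes}(e).
\end{proof}

\section{Three examples}\label{sec:ex}

\begin{ex}\label{ex:com}
Let $G$ be a group, and let $X$ be the simplicial subset of its nerve formed by the tuples $(g_1,\dots,g_n)$ of pairwise commuting elements. This is a partial group in the sense of \cite{HL}, and it is clearly unital. If $I$ is gapped and $|I|=3$, then any two entries of a tuple survive unchanged in the face $d_i$ for some $i\in I$. Hence $X$ is lower 3-Segal, and so 4-Segal. It is not 2-Segal if $G$ has noncommuting elements $g$ and $h$, since the faces $d_1$ and $d_3$ of $(g,g^{-1},h)$ lie in $X$.
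\end{ex}

\begin{ex}\label{ex:EM}
For a nonzero abelian group $M$, let $K(M,2)_n$ be the set of normalized 2-cocycles on $\Delta[n]$ with values in $M$. This simplicial set is 4-Segal by \cite[Theorem 4.12]{DJW}. It is not unital, as it has a single edge and more than one 2-simplex.
\end{ex}

The last example will show that the bound in the Main Theorem is sharp.

\begin{ex}\label{ex:Z}
Let $m\geq1$ and let $N$ be the nerve of $\mathbb Z/2$. Define a simplicial set $Z^m$ over $\Delta[m]$ as follows. The fiber over $\phi\colon T\to[m]$ is $N(\phi^{-1}(0))$ if $\phi$ is surjective, and is a point otherwise. A map $f\colon T'\to T$ acts through $N$ if $\phi f$ is surjective, and in the only possible way otherwise.

We claim that $Z^m$ is $(m+2)$-Segal. Let $I\subset T$ be gapped with $w(I)>m+2$. Since $\Delta[m]$ is Segal, it suffices to show for each $\phi\colon T\to[m]$ that the fibers over the restrictions $\phi|_{T\setminus J}$ form a cartesian $I$-cube. We may assume that $\phi$ is surjective. Because $I$ is gapped, $\phi|_{T\setminus J}$ is then surjective exactly when $J$ contains no one-element fiber of $\phi$.

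Suppose that some $i\in I$ lies in a fiber $\phi^{-1}(j)$ with $j\neq0$ and with more than one element. Then all edges of the cube in direction $i$ are bijections. Suppose instead that two elements of $I$ lie in $\phi^{-1}(0)$. Then each square in these two directions is constant, or is a pullback because $N$ is Segal. In both cases the cube is cartesian by Lemma~\ref{lem:cubes}(d).

If neither case occurs, then all elements of $I$ but at most one are one-element fibers. These meet only consecutive pairs at which $\phi$ jumps, and there are $m$ such pairs. So $w(I)\leq m+2$, a contradiction.
\end{ex}

\section{Augmented stable double $(d-1)$-Segal objects}\label{sec:double}

Let $Y$ be a bisimplicial object, with rows $Y_{a,\bullet}$ and columns $Y_{\bullet,b}$. We record the bidegree $(a,b)$ by the linear order
\[T=[a]*[b]=\{u_a<\dots<u_1<u_0<v_0<v_1<\dots<v_b\},\]
whose \emph{blocks} are $L=\{u_a,\dots,u_0\}$ and $R=\{v_0,\dots,v_b\}$. In a grid, $u_0$ indexes the bottom row and $v_0$ the left column, so we call $(u_0,v_0)$ the \emph{corner}. If $I\subset T$ contains neither block, we have the cube $Y\cube TI\colon J\mapsto Y(L\setminus J,R\setminus J)$. The two parity classes of $T$ are
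\[I^+=\{u_1,u_3,\dots\}\cup\{v_0,v_2,\dots\}\quad\text{and}\quad I^-=\{u_0,u_2,\dots\}\cup\{v_1,v_3,\dots\}.\]
Each has weight $a+b+1$.

\begin{defn}
A bisimplicial object $Y$ is \emph{double $(d-1)$-Segal} if its columns are lower $(d-1)$-Segal, and its rows are lower $(d-1)$-Segal for even $d$ and upper $(d-1)$-Segal for odd $d$. It is moreover \emph{stable} if $Y\cube T{I^+}$ and $Y\cube T{I^-}$ are cartesian whenever $a,b<d\leq a+b$.
\end{defn}

For $d=2$ the only such bidegree is $(1,1)$. The two conditions then say that a square is determined by its cospan of targets and by its span of sources, as in \cite{BOORS1,BOORS2}.

We first show that these finitely many stability conditions propagate. Call $I\subset T$ \emph{heavy} if it is gapped, contains neither block, and has weight greater than $d$. A \emph{move} changes a gapped set into another one by adding an element, deleting an element, or sliding an element to one of its neighbours. For $|T|\geq3$, inspecting the neighbours of $v$ shows the following.
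\begin{itemize}
\item[$(\dagger)$] If $I$ and $I'$ differ by a move and $v\in I'\setminus I$, then $I$ is gapped in $T\setminus v$, and its weight there is $\min(w(I),w(I'))$.
\end{itemize}

\begin{prop}\label{prop:heavy}
A bisimplicial object $Y$ is stable double $(d-1)$-Segal if and only if $Y\cube TI$ is cartesian for every $T$ and every heavy $I\subset T$.
\end{prop}

\begin{proof}
For $d=2k$, a gapped subset of $R$ is heavy when it has at least $k+1$ elements. For $d=2k+1$, it is heavy when it has at least $k+1$ elements other than $v_b$. The same holds for $L$ and $u_a$. As in Lemma~\ref{lem:weight}, it follows that $Y$ is double $(d-1)$-Segal exactly when all heavy sets lying in one block give cartesian cubes. Since the sets in the stability axiom are heavy, this proves the ``if'' direction. It also shows that the hypotheses are symmetric under reversing $T$, which exchanges the two blocks and exchanges $I^+$ with $I^-$.

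For the converse we use induction on $a+b$. The inductive hypothesis and Lemma~\ref{lem:cubes}(a) give:
\begin{itemize}
\item[$(*)$] If $v\notin I$ and $I$ is heavy in $T\setminus v$, then $Y\cube TI$ is cartesian if and only if $Y\cube T{I\cup\{v\}}$ is.
\end{itemize}
Suppose that heavy sets $I$ and $I'$ differ by a move and that $I\cup I'$ contains neither block. By $(\dagger)$ and $(*)$, the cube of either one is cartesian if and only if that of $I\cup I'$ is. We may therefore change a heavy set by such moves.

\emph{Step 1: reduction to $I^\pm$.} Let $I$ be heavy, and suppose first that it contains neither $u_0$ nor $v_0$. Since $w(I)\geq3$, one of $a$ and $b$ is at least $2$, say $b$. Slide the least element of $I\cap R$ down to $v_0$, or add $v_0$ if $I\cap R$ is empty. These moves do not lower the weight, and in each of them $I\cup I'$ misses an element of $R$: it misses $v_0$ until the last move, and it misses $v_2$ in the last.

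By symmetry we may now assume that $v_0\in I$. Then $b\geq1$ and $u_0,v_1\notin I$. Slide the other elements as close to $v_0$ as the gaps allow, and then add the missing elements of $I^+$. No move lowers the weight or involves $u_0$ or $v_1$. So it suffices to treat those of $I^+$ and $I^-$ which are heavy.

\emph{Step 2: the sets $I^\pm$.} Heaviness gives $a+b\geq d$. By stability and symmetry we may assume that $b\geq d$. The set $K=\{v_0,v_2,\dots\}$ lies in one block and has weight $b+1>d$, whatever the left block is. By Lemma~\ref{lem:cubes}(d), the cube $Y\cube T{H\cup K}$ is cartesian for every proper subset $H\subset L$. This settles $I^+$.

If $I^-$ is heavy, then $a\geq1$, so $w(I^-)\geq d+2$. \emph{Push} its right part outward: for each odd $j$, beginning with the largest, slide $v_j$ to $v_{j+1}$, or delete it if $j=b$. The first move lowers the weight by one, the others preserve it, and none involves $v_0$. We arrive at $I'=(H\cup K)\setminus v_0$, where $H=I^-\cap L$. This set is still heavy in $T\setminus v_0$, because $v_1$ separates $u_0$ from $v_2$. By $(*)$ its cube is cartesian.
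\end{proof}

We turn to augmentations.

\begin{defn}
An object of the category $\Sigma_\infty$ is a finite linear order written as the union of a nonempty initial segment $L$ and a nonempty final segment $R$, with $|L\cap R|\leq1$. A morphism is an order-preserving map which carries $L$ into $L'$ and $R$ into $R'$. If $L\cong[a]$ and $R\cong[b]$, we denote the object by $[a|b]$ when the segments are disjoint and by $[a\vee b]$ when they meet. For $r\geq0$, let $\Sigma_r$ be the full subcategory which omits the $[a\vee b]$ with $a+b>r$, and let $j\colon\Sigma_r\to\Sigma_\infty$ be the inclusion.

A \emph{preaugmented bisimplicial object of depth $r$} is a functor $Y\colon\Sigma_r^{\mathrm{op}}\to\cC$. The depth is $\infty$ unless stated otherwise. We write $Y_{a,b}=Y[a|b]$ and $A_{a,b}=Y[a\vee b]$.
\end{defn}

The $Y_{a,b}$ form a bisimplicial object. The bisimplicial operators which preserve the corner act on the $A_{a,b}$, and identifying $u_0$ with $v_0$ gives maps $\mu\colon A_{a,b}\to Y_{a,b}$ compatible with these operators. We think of $A_{a,b}$ as the object of marked grids. The category $\Sigma_0$ is the category $\Sigma$ of \cite{BOORS2}.

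Deleting $u_0$ or $v_0$, respectively, gives maps
\[\alpha^v\colon A_{a+1,b}\xrightarrow{\mu}Y_{a+1,b}\to Y_{a,b}
\quad\text{and}\quad
\alpha^h\colon A_{a,b+1}\xrightarrow{\mu}Y_{a,b+1}\to Y_{a,b}.\]
We call $Y$ \emph{fully augmented} if all of these maps are equivalences.

\begin{defn}\label{def:aug}
An \emph{augmented stable double $(d-1)$-Segal object} is a preaugmented bisimplicial object whose underlying bisimplicial object is stable double $(d-1)$-Segal, and which satisfies the following conditions.
\begin{enumerate}
\item[(A1)] The maps $\alpha^v$ and $\alpha^h$ into $Y_{a,b}$ are equivalences for $a+b\leq d-2$.
\item[(A2)] For every $T$ and every gapped $I\subset T$ which avoids $u_0$ and $v_0$ and has $w(I)\geq d-1$, the map $\mu\colon A\cube TI\to Y\cube TI$ is cartesian.
\end{enumerate}
We write $\cD_d(\cC)$ for the full subcategory of these objects.
\end{defn}

\begin{prop}\label{prop:full}
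Every object of $\cD_d(\cC)$ is fully augmented.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $\alpha^h\colon A_{a,b+1}\to Y_{a,b}$. We use induction on $a+b$, and by (A1) we may assume that $a+b\geq d-1$. In $T=[a]*[b+1]$, the set $I^+$ has weight $a+b+2>d$ and misses $u_0$ and $v_1$, so it is heavy. The set $I=I^+\setminus v_0$ has weight $a+b$. Consider
\[A\cube TI\xrightarrow{\ \mu\ }Y\cube TI\longrightarrow Y\cube{T\setminus v_0}I.\]
The first map is cartesian by (A2). The second is the cube $Y\cube T{I^+}$, which is cartesian by Proposition~\ref{prop:heavy}. So the composite is cartesian. Its components are maps $\alpha^h$, and those indexed by nonempty subsets of $I$ are equivalences by induction. Lemma~\ref{lem:cubes}(c) finishes the proof.
\end{proof}

We next check that $d=2$ gives the known notion. As in \cite{BOORS2}, a double Segal object of depth $0$ is \emph{augmented} if the two maps
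\[Y_{1,0}\times_{Y_{0,0}}A_{0,0}\longrightarrow Y_{0,0}\longleftarrow Y_{0,1}\times_{Y_{0,0}}A_{0,0}\]
are equivalences. Here the pullbacks are formed at the corner, and the maps evaluate at the other vertex.

\begin{prop}\label{prop:depth0}
Right Kan extension $j_*$ along $\Sigma_0\to\Sigma_\infty$ exists and is given by $A_{a,b}=Y_{a,b}\times_{Y_{0,0}}A_{0,0}$, with the pullback formed at the corner. It identifies the augmented stable double Segal objects of depth $0$ with $\cD_2(\cC)$.
\end{prop}

\begin{proof}
Consider the span $[a|b]\leftarrow[0|0]\to[0\vee0]$ given by the corner, as a diagram in $\Sigma_0\downarrow[a\vee b]$. A map $[a'|b']\to[a\vee b]$ factors uniquely through $[a|b]$. It factors through the other two terms, again uniquely, exactly when it is constant. The unique map from $[0\vee0]$ factors only through the last term. In each case the factorizations form a contractible poset. So the span is cofinal \cite[Theorem 4.1.3.1]{HTT}, which gives the formula.

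The functor $j_*$ is fully faithful, and on its image (A1) is the augmentation condition above. It remains to see that (A2) characterizes this image. Given $Y$, put $A'_{a,b}=Y_{a,b}\times_{Y_{0,0}}A_{0,0}$. For nonempty $I$, the map $A'\cube TI\to Y\cube TI$ is cartesian by Lemma~\ref{lem:cubes}(d). By part (b), condition (A2) says that $A\cube TI\to A'\cube TI$ is cartesian for all nonempty gapped $I$ avoiding the corner. By part (c) and induction on the degree, this holds exactly when $A\to A'$ is an equivalence.
\end{proof}

For sets there is a similar reduction for every $d$. Let $Y$ be a bisimplicial set with subsets $A_{a,b}\subseteq Y_{a,b}$, for $a+b\leq r$, which are closed under the corner-preserving operators. This is an object of depth $r$. Call a grid of any degree \emph{marked} if all its corner-preserving restrictions of degree at most $r$ lie in these subsets. The presheaf represented by $[a\vee b]$ restricts on $\Sigma_r$ to a representable bisimplicial set with its corner-preserving grids distinguished. Hence the value of $j_*Y$ at $[a\vee b]$ is the set of marked grids in $Y_{a,b}$.

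Put $O=\{u_1,u_3,\dots\}\cup\{v_1,v_3,\dots\}$. This set has weight $a+b$, and every other gapped set avoiding the corner has smaller weight. We write $d_vy$ for the face of a grid $y$ obtained by deleting $v\in T$.

\begin{defn}\label{def:discrete}
Subsets as above, with $r=d-2$, form a \emph{discrete augmentation} if:
\begin{enumerate}
\item[(D1)] each grid of degree at most $d-2$ is $d_{u_0}y$ for a unique marked $y$, and is $d_{v_0}y'$ for a unique marked $y'$;
\item[(D2)] a grid $y$ of degree $d-1$ is marked whenever $d_vy$ is marked for all $v\in O$.
\end{enumerate}
\end{defn}

For $d=2$, condition (D2) is automatic and (D1) is the definition in \cite{BOORS1}.

\begin{prop}\label{prop:discrete}
The functor $j_*$ is an equivalence from the category of stable double $(d-1)$-Segal sets with a discrete augmentation to $\cD_d(\set)$.
\end{prop}

\begin{proof}
Since $j_*$ is fully faithful, we need only identify its image. When the maps $\mu$ are inclusions, (A2) says that a grid $y$ lies in $A$ as soon as $d_vy$ does for all $v\in I$.

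Let $Y\in\cD_d(\set)$. The maps $\mu$ are injective in positive degrees by Proposition~\ref{prop:full}, and in degree $0$ by passing to a retract. Applying (A2) with $I=O$ shows, by induction, that a grid lies in $A$ exactly when its corner-preserving restrictions of degree at most $d-2$ do. So $Y\cong j_*j^*Y$, and (D1) and (D2) follow from (A1) and (A2).

Conversely, take a discrete augmentation. Then (A1) is (D1), and we prove (A2) by induction on the degree. Given $y\in Y_{a,b}$, let $G$ be the set of $v\neq u_0,v_0$ for which $d_vy$ is marked. Suppose that $G$ contains a gapped set $I$ with $w(I)\geq d-1$. If $a+b=d-1$, then $I=O$ and $y$ is marked by (D2).

Now let $a+b\geq d$. Suppose that $I'$ differs from $I$ by a move, avoids the corner, and has weight at least $d-1$. Then $I'\subseteq G$, because by $(\dagger)$ the inductive hypothesis applies to $d_vy$ for $v\in I'\setminus I$. Sliding toward the corner and adding elements therefore gives $O\subseteq G$. We have $w(O)\geq d$, and pushing the right part of $O$ outward, as in the proof of Proposition~\ref{prop:heavy}, lowers the weight by at most one. So $v_2,v_4,\dots$ lie in $G$, and likewise $u_2,u_4,\dots$. Thus all corner-preserving faces of $y$ are marked. Every corner-preserving restriction of degree at most $d-2$ factors through such a face, so $y$ is marked.
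\end{proof}

\section{The generalized Waldhausen construction}

Let $p\colon\Sigma_\infty\to\Delta$ be the functor which forgets the two segments.

\begin{defn}
The \emph{$\sdot$-construction} of a preaugmented bisimplicial object $Y$ is its right Kan extension $\sdot Y=p_*Y$. For $Y$ of finite depth we put $\sdot Y=(pj)_*Y=\sdot(j_*Y)$, provided that $j_*Y$ exists.
\end{defn}

In depth $0$ this is the functor of \cite{BOORS2}. The next result shows that $p_*$ exists and computes it.

\begin{notn}
For $t\in\{0,\frac12,1,\dots,n\}$, let $x_t$ be the object of $\Sigma_\infty$ with underlying order $[n]$ and segments $L=\{i\leq t\}$ and $R=\{i\geq t\}$. The identity of $[n]$ gives a zigzag
\[x_0\leftarrow x_{1/2}\to x_1\leftarrow\dots\to x_n.\]
\end{notn}

\begin{prop}\label{prop:zigzag}
The object $S_nY$ exists and is the limit of the $Y(x_t)$. That is,
\[S_nY\simeq A_{0,n}\times_{Y_{0,n-1}}A_{1,n-1}\times_{Y_{1,n-2}}\dots\times_{Y_{n-1,0}}A_{n,0},\]
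where each pullback is formed from $\alpha^h$ on the left and $\alpha^v$ on the right. The projections $S_nY\to Y(x_t)$ are the components of the counit $p^*\sdot Y\to Y$.
\end{prop}

\begin{proof}
By the pointwise formula for Kan extensions, it suffices to show that the zigzag is cofinal in $p\downarrow[n]$. Let $(L,R)$ be an object of $\Sigma_\infty$ and let $f\colon L\cup R\to[n]$ preserve the order. Then $f$ is a morphism to $x_t$ exactly when
\[f(\max L)\leq t\leq f(\min R).\]
These $t$ form a nonempty interval of the zigzag, which is contractible. Now apply \cite[Theorem 4.1.3.1]{HTT}.
\end{proof}

\begin{rmk}
For an augmented double category, an $n$-simplex of the $\sdot$-construction of \cite{BOORS1} is a staircase with entries indexed by $0\leq i\leq j\leq n$ and with augmentation objects on the diagonal. The proposition glues this staircase from its maximal rectangles, the factor $A_{i,n-i}$ being the rectangle with corner $ii$.
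\end{rmk}

\section{The path construction}

\begin{const}
The \emph{path construction} of a simplicial object $X$ is $\cP X=p^*X$. Thus
\[Y_{a,b}=X_{a+b+1},\qquad A_{a,b}=X_{a+b},\qquad\mu=s_a,\]
and all the maps $\alpha^v$ and $\alpha^h$ are identities. The functor $\cP$ is left adjoint to $\sdot$. We write $\cP_rX=j^*\cP X$ for the restriction to depth $r$, so that $\cP_0$ is the path construction of \cite{BOORS2}.
\end{const}

\begin{prop}\label{prop:path}
A simplicial object $X$ is $d$-Segal if and only if $\cP X$ lies in $\cD_d(\cC)$.
\end{prop}

\begin{proof}
Let $X$ be $d$-Segal. Then $\cP X$ is stable double $(d-1)$-Segal by Lemma~\ref{lem:weight} and Proposition~\ref{prop:heavy}, and (A1) is clear. Let $I\subset T$ be as in (A2), and write $T=P*\{u_0<v_0\}*Q$. In $P*[3]*Q$, the set $I\cup\{1\}$ is gapped of weight $w(I)+2>d$. So (A2) follows from Lemmas~\ref{lem:weight} and~\ref{lem:deg}.

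Conversely, let $\cP X\in\cD_d(\cC)$ and let $I\subset[n]$ be gapped with $w(I)>d$. Then $n\geq3$, so we can cut $[n]$ into two blocks with at least two elements each. A gapped set contains neither block, so $I$ is heavy. By Proposition~\ref{prop:heavy}, the cube $X\cube{[n]}I$ is cartesian.
\end{proof}

\section{The equivalence}

\begin{thm}\label{thm:main}
For every $d\geq2$, the functors $\sdot$ and $\cP$ restrict to inverse equivalences
\[\sdot\colon\cD_d(\cC)\overset{\simeq}{\longleftrightarrow}\Seg_d(\cC)\colon\cP.\]
\end{thm}

We first examine the unit and counit without any Segal condition.

\begin{prop}\label{prop:loc}
The unit $X\to\sdot\cP X$ is an equivalence for every simplicial object $X$. The counit $\cP\sdot Y\to Y$ is an equivalence if and only if $Y$ is fully augmented.
\end{prop}

\begin{proof}
If $Y$ is fully augmented, then all maps in the zigzag of Proposition~\ref{prop:zigzag} are equivalences, and hence so are all projections $S_nY\to Y(x_t)$. Every object of $\Sigma_\infty$ is isomorphic to some $x_t$, so the counit is an equivalence. The converse holds because every $\cP X$ is fully augmented. Finally, the unit $X_n\to S_n\cP X$ is a section of the equivalence $S_n\cP X\to\cP X(x_0)=X_n$.
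\end{proof}

\begin{rmk}
A fully augmented object carries equivalences $Y_{a+1,b}\simeq A_{a+1,b+1}\simeq Y_{a,b+1}$. They play the role of the invertible abacus maps of \cite{KM}, and Proposition~\ref{prop:loc} is close in spirit to the equivalences proved there. The axioms for $\cD_d(\cC)$ provide these maps only in finitely many bidegrees.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:path} and~\ref{prop:loc}, $\cP$ is a fully faithful functor $\Seg_d(\cC)\to\cD_d(\cC)$. If $Y\in\cD_d(\cC)$, then $Y$ is fully augmented by Proposition~\ref{prop:full}, so $\cP\sdot Y\simeq Y$. Proposition~\ref{prop:path} then shows that $\sdot Y$ is $d$-Segal.
\end{proof}

We now determine what happens in a fixed finite depth. The case $r=0$ is Theorem A.

\begin{thm}\label{thm:unital}
Let $r\geq0$ be finite, and assume that $r=0$ or that $\cC$ is complete.
\begin{enumerate}
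\item The unit $X\to\sdot\cP_rX$ is an equivalence if and only if the canonical map $\theta\colon\cP X\to j_*\cP_rX$ is. For $r=0$, this happens exactly when $X$ is unital.
\item The functors $\cP_0$ and $\sdot$ restrict to inverse equivalences between the unital simplicial objects and those objects $D$ of depth $0$ for which all the maps
\[D_{a+1,b}\times_{D_{0,0}}A_{0,0}\xrightarrow{\ \alpha^v\ }D_{a,b}\xleftarrow{\ \alpha^h\ }D_{a,b+1}\times_{D_{0,0}}A_{0,0}\]
are equivalences.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $Y=j_*\cP_rX$. By Proposition~\ref{prop:loc}, the unit is identified with $\sdot\theta$, which proves one implication. For the other, note that $\theta$ is an equivalence on $\Sigma_r$. It remains to treat $\theta_i\colon X_n\to Y(x_i)$ for $n\geq1$ and integers $0\leq i\leq n$.

Each composite $X_n\to Y(x_i)\to Y(x_{i\pm1/2})$ is a component of $\theta$ on $\Sigma_r$, hence an equivalence. So $\theta_i$ has a retraction, and every map in the zigzag for $Y$ has a section. The projection $S_nY\to Y(x_i)$ is a composite of base changes of maps in the zigzag, so it has a section too. Now $\theta_i$ is the unit followed by this projection. If the unit is an equivalence, then $\theta_i$ has a section as well as a retraction, and is an equivalence.

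For $r=0$, Proposition~\ref{prop:depth0} identifies $\theta_i$ with the map in the definition of unitality.

(2) The condition on $D$ says that $j_*D$ is fully augmented. By (1), $\cP_0$ is fully faithful on unital objects, and its values on them satisfy this condition. Conversely, if $j_*D$ is fully augmented, then $j_*D\simeq\cP X$ for some $X$. It follows that $D\simeq\cP_0X$ and that $\theta$ is an equivalence, so $X$ is unital.
\end{proof}

\section{The one-sided equivalence}\label{sec:onesided}

In this section $\cC$ is the category of sets or the $\infty$-category of spaces. Preaugmented objects $D$ have depth $0$, and $A_{a,b}=D_{a,b}\times_{D_{0,0}}A_{0,0}$. Let $\sL$ be the reflection of simplicial objects onto Segal objects; for sets it is the nerve of the fundamental category. The map $B_0\to(\sL B)_0$ is an equivalence, because the right adjoint of evaluation at $[0]$ takes values in Segal objects.

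\begin{defn}
A double Segal object $D$ is \emph{semi-stable} if the map $D_{1,1}\to D_{1,0}\times_{D_{0,0}}D_{0,1}$, which takes a square to its span of sources, is an equivalence. A semi-stable augmented double Segal object is \emph{presented by cokernels} if the zeroth column $\Prt\sdot D\to D_{\bullet,0}$ of the counit induces an equivalence $\sL\Prt\sdot D\to D_{\bullet,0}$.
\end{defn}

For sets, the last condition has the following meaning. Each horizontal morphism $f\colon x\rightarrowtail y$ has a cokernel $q_f\colon y\twoheadrightarrow y/x$, obtained by completing the span formed by $f$ and the vertical morphism from $x$ to the augmentation. A second morphism $g\colon y\rightarrowtail z$ induces $\bar g\colon y/x\rightarrowtail z/x$. The condition says that the vertical category is presented by the generators $q_f$ and the relations
\[q_g=q_{\bar g}\,q_{gf},\qquad q_f=\id\ \text{ if }x\in A_{0,0}.\]

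\begin{thm}\label{thm:onesided}
The functor $\sdot$ takes semi-stable augmented double Segal objects to lower 2-Segal objects. As a functor between these categories it has a fully faithful left adjoint $\cQ$, whose essential image consists of the objects presented by cokernels.
\end{thm}

Recall that a simplicial map $E\to B$ is a \emph{left fibration} if the maps $E_n\to E_0\times_{B_0}B_n$, formed at the initial vertex, are equivalences. \emph{Right fibrations} use the final vertex. Pasting of pullbacks gives three facts, for either kind of fibration. The source of a fibration over a Segal object is Segal. For a map between Segal objects it suffices to check $n=1$. If $g$ and $gf$ are fibrations, then so is $f$.

Applying the second fact in each direction, we see that a semi-stable $D$ satisfies
\[D_{a,b}\simeq D_{a,0}\times_{D_{0,0}}D_{0,b},\tag{$\ddagger$}\]
where the map restricts a grid to its left column and top row.

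\begin{prop}\label{prop:lower}
If $D$ is a semi-stable augmented double Segal object, then the projections $S_nD\to A_{0,n}$ and the zeroth row $\Pl\sdot D\to D_{0,\bullet}$ of the counit are equivalences. In particular, $\sdot D$ is lower 2-Segal.
\end{prop}

\begin{proof}
By $(\ddagger)$, the map $\alpha^v\colon A_{a+1,b}\to D_{a,b}$ is a base change of $A_{a+1,0}\to D_{a,0}$. By the Segal condition, that map is a base change of the equivalence $A_{1,0}\to D_{0,0}$. So Proposition~\ref{prop:zigzag} gives $S_nD\simeq A_{0,n}$. Similarly, $\alpha^h\colon A_{0,b+1}\to D_{0,b}$ is a base change of the equivalence $A_{0,1}\to D_{0,0}$. The counit in bidegree $(0,b)$ is the composite $S_{b+1}D\to A_{0,b+1}\to D_{0,b}$.
\end{proof}

The dual proposition shows that a stable $D$ is presented by cokernels. So Theorem~\ref{thm:onesided} extends the equivalence for 2-Segal sets and spaces.

The left adjoint will be obtained by applying $\sL$ to the columns of $\cP_0X$. We need the following consequence of straightening.

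\begin{lem}\label{lem:lfib}
If $E\to B$ is a left fibration, then so is $\sL E\to\sL B$.
\end{lem}

\begin{proof}
For sets, a string of edges in $B$ lifts uniquely once its initial vertex is lifted, and so does each relation defining the fundamental category. This proves the claim in that case.

For spaces, let $\LF(B)$ be the $\infty$-category of left fibrations over $B$. Being a left fibration can be tested after pulling back to representables. By descent for simplicial spaces \cite[\S6.1.3]{HTT}, the functor $\LF$ therefore takes colimits to limits. Let $W$ be the class of maps $f\colon B\to B'$ such that $f^*\colon\LF(B')\to\LF(B)$ is an equivalence and $\sL$ inverts $f^*E'\to E'$ for every $E'\in\LF(B')$. This class contains the equivalences and is closed under composition. Since colimits are universal, it is also closed under colimits of arrows, and hence under cobase change.

The spine inclusion $f$ of $\Delta[n]$ lies in $W$. Indeed, straightening identifies $\LF(\Delta[n])$, naturally in $[n]$, with the functors $F$ from $[n]$ to spaces, so $f^*$ is an equivalence. The fibration attached to $F$ has $E'_m=\coprod_{\phi\colon[m]\to[n]}F(\phi(0))$, and this formula preserves colimits in $F$. So the second condition reduces to corepresentable $F$, for which $f^*E'\to E'$ is the spine inclusion of the face $\{i,\dots,n\}$.

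By \cite[Proposition 5.5.5.7]{HTT}, the map $B\to\sL B$ is built from spine inclusions by the operations above, so it lies in $W$. Hence $E$ is pulled back from a left fibration $E'\to\sL B$, and $\sL E\simeq\sL E'$. Since $E'$ is Segal, $\sL E'\simeq E'$.
\end{proof}

Let $\cQ X$ be obtained from $\cP_0X$ by applying $\sL$ to each column and keeping $A_{0,0}=X_0$. Since $\sL$ does not change vertices, the zeroth row of $\cQ X$ is $\Pl X$. The last step of the next proof uses the link between terminal objects and d\'ecalage developed in \cite{GKW,KM}.

\begin{prop}\label{prop:Q}
If $X$ is lower 2-Segal, then $\cQ X$ is a semi-stable augmented double Segal object, and $X\to\sdot\cQ X$ is an equivalence.
\end{prop}

\begin{proof}
\emph{Semi-stability.} For $\cP_0X$, condition $(\ddagger)$ is an instance of the Segal condition for $\Pl X$. It says that each column is a left fibration over the zeroth column. By Lemma~\ref{lem:lfib}, $\cQ X$ also satisfies $(\ddagger)$. Read in the other direction, this says that each row of $\cQ X$ is a left fibration over $\Pl X$, and so is Segal. Thus $\cQ X$ is double Segal and semi-stable.

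\emph{Horizontal augmentation.} Lemma~\ref{lem:deg} applies to $X$ when $P$ is empty and $I$ has one element. Pasting the resulting pullbacks shows that $s_0$ induces an equivalence
\[X_n\longrightarrow X_{n+1}\times_{X_{\{0,1\}}}X_0=A_{0,n}.\]
For $n=1$ this map is a section of $\alpha^h\colon A_{0,1}\to X_1$, which is therefore an equivalence.

\emph{Vertical augmentation.} For a simplicial object $C$ with a map $X_0\to C_0$, put $(\Gamma C)_n=C_{n+1}\times_{C_0}X_0$, formed at the final vertex. Let $\gamma\colon\Gamma C\to C$ delete that vertex, and let $\iota\colon X_0\to(\Gamma C)_0$ be induced by $s_0$. Put $B=\Prt X$, so that $V=\sL B$ is the zeroth column of $\cQ X$. We must show that $\gamma_0\colon(\Gamma V)_0\to V_0$ is an equivalence.

The last degeneracies of $X$ give a section $B\to\Gamma B$ of $\gamma$. Its restriction to $X_0$ is $\iota$, since both maps come from the unique cocone in $\Delta$ with vertex $[0]$. As $V$ is Segal, $\gamma\colon\Gamma V\to V$ is a right fibration, and so $\Gamma V$ is Segal. Hence $B\to\Gamma B\to\Gamma V$ extends to a section $\sigma\colon V\to\Gamma V$ of $\gamma$, whose restriction to $X_0$ is again $\iota$. The map $\sigma$ is a right fibration, because $\gamma$ and $\gamma\sigma$ are.

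The degeneracy $s_1\colon V_1\to V_2$ induces $e\colon(\Gamma V)_0\to(\Gamma V)_1$, with source $d_1e\simeq\id$ and target $d_0e\simeq\iota\circ\mathrm{pr}_2$. The target factors through $\sigma_0$. Since $\sigma$ is a right fibration, $e$ factors through $\sigma_1$, and so $\id\simeq d_1e$ factors through $\sigma_0$. Thus $\sigma_0$ has a section as well as the retraction $\gamma_0$, and $\gamma_0$ is an equivalence.

\emph{The unit.} By Proposition~\ref{prop:lower}, $S_n\cQ X\simeq A_{0,n}$. Under this identification the unit is the equivalence induced by $s_0$ above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
The first assertion is Proposition~\ref{prop:lower}. If $D$ has Segal columns, then
\[\mathrm{Map}(\cQ X,D)\simeq\mathrm{Map}(\cP_0X,D)\simeq\mathrm{Map}(X,\sdot D).\]
With Proposition~\ref{prop:Q}, this shows that $\cQ$ is a fully faithful left adjoint. By Proposition~\ref{prop:lower}, the counit $\cQ\sdot D\to D$ is an equivalence on $A_{0,0}$ and on the zeroth row. Both sides satisfy $(\ddagger)$, so the counit is an equivalence exactly when it is one on the zeroth column. This is the condition of being presented by cokernels.
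\end{proof}

\begin{rmk}
The restriction on $D$ cannot be dropped. Given a category $C$, form a double category $D(C)$ on the objects of $C$ and one more object $0$. Its vertical category is $C$ with $0$ adjoined as a terminal object. Its horizontal category has one morphism $0\rightarrowtail c$ for each object $c$ of $C$, and otherwise only identities. Its squares are the horizontal and vertical identity squares.

One leg of every span is an identity, so $D(C)$ is semi-stable, and it is augmented by $\{0\}$. Let $C^\delta\subseteq C$ be the subcategory of identities. By Proposition~\ref{prop:lower}, $\sdot$ inverts $D(C^\delta)\to D(C)$, although this map is not invertible unless $C=C^\delta$. So $\sdot$ is not an equivalence, which completes the proof of Theorem B.

The iterated construction of \cite{OR} maps products of the objects $\cP_0\Delta[n]$ into $D$. Since $\cP_0$ preserves products, that construction factors through $\sdot$, and it is not an equivalence either.
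\end{rmk}

\section{Three examples, revisited}\label{sec:ex2}

\begin{ex}
For the commuting tuples of Example~\ref{ex:com}, a grid of bidegree $(a,b)$ is a commuting tuple $(g_a,\dots,g_1,g,h_1,\dots,h_b)$. Its entry at $(u_i,v_j)$ is $g_i\cdots g_1gh_1\cdots h_j$, and it is marked when $g=1$. If $G$ is not abelian, these grids do not form a double category. Nevertheless, by Theorem~\ref{thm:unital}, the $\sdot$-construction with the single zero object $1$ recovers $X$.
\end{ex}

\begin{ex}
The path construction of $K(M,2)$ from Example~\ref{ex:EM} has one object, and its horizontal and vertical morphisms are the elements of $M$. A square is a choice of four sides satisfying
\[\text{top}+\text{left}=\text{bottom}+\text{right}.\]
Marking the only object carries no information, and depth $0$ fails by Theorem~\ref{thm:unital}. By the cocycle identity, a grid is marked exactly when the horizontal morphisms out of its corner and the vertical morphisms into its corner are all zero. So depth $1$ suffices.
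\end{ex}

\begin{ex}\label{ex:sharp}
Let $d\geq3$ and $m=d-2$, so that the simplicial set $Z^m$ of Example~\ref{ex:Z} is $d$-Segal. Define $\phi\colon[0]*[m]\to[m]$ by $\phi(u_0)=0$ and $\phi(v_j)=j$. The fiber of $Z^m$ over $\phi$ is $\mathbb Z/2$. Its nonzero element $z$ is a grid of bidegree $(0,m)$ in $\cP Z^m$, and it is not marked, since it is not in the image of $s_0$.

Now restrict $z$ along a corner-preserving operator $f$ from a bidegree of degree less than $m$. The map $\phi f$ is not surjective, so the restriction is the only simplex over $\phi f$. Since $\phi f$ identifies $u_0$ and $v_0$, that simplex is marked.

Hence $\theta\colon\cP Z^m\to j_*\cP_rZ^m$ is not an isomorphism for any $r<d-2$. By Theorem~\ref{thm:unital}, the map
\[\mathrm{Hom}(\Delta[n],Z^m)\longrightarrow S_n\cP_rZ^m=\mathrm{Hom}(\cP_r\Delta[n],\cP_rZ^m)\]
fails to be bijective for some $n$. Both $\Delta[n]$ and $Z^m$ are $d$-Segal, so $\cP_r$ is not fully faithful on $d$-Segal sets. This proves the last assertion of the Main Theorem.
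\end{ex}

\begin{thebibliography}{99}

\bibitem{AM} M.~Artin and B.~Mazur. On the van Kampen theorem. \emph{Topology}, 5:179--189, 1966.

\bibitem{BOORS1} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli, and C.~I. Scheimbauer. 2-Segal sets and the Waldhausen construction. \emph{Topology Appl.}, 235, 2018. arXiv:1609.02853.

\bibitem{BOORS2} J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli, and C.~I. Scheimbauer. 2-Segal objects and the Waldhausen construction. \emph{Algebr. Geom. Topol.}, 21, 2021. arXiv:1809.10924.

\bibitem{Car} T.~Carawan. 2-Segal maps associated to a category with cofibrations. Preprint, 2024.

\bibitem{DJW} T.~Dyckerhoff, G.~Jasso, and T.~Walde. Simplicial structures in higher Auslander--Reiten theory. \emph{Adv. Math.}, 355, 2019.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov. \emph{Higher Segal Spaces}, volume 2244 of \emph{Lecture Notes in Math.} Springer, 2019.

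\bibitem{FGKPW} M.~Feller, R.~Garner, J.~Kock, M.~U. Proulx, and M.~Weber. Every 2-Segal space is unital. \emph{Commun. Contemp. Math.}, 23, 2021. arXiv:1905.09580.

\bibitem{GKT1} I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks. Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory. \emph{Adv. Math.}, 331, 2018.

\bibitem{GKT2} I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks. Decomposition spaces, incidence algebras and M\"obius inversion II: completeness, length filtration, and finiteness. \emph{Adv. Math.}, 333, 2018.

\bibitem{GKW} R.~Garner, J.~Kock, and M.~Weber. Operadic categories and d\'ecalage. \emph{Adv. Math.}, 377, 2021. arXiv:1812.01750.

\bibitem{Hack} P.~Hackney. Coskeletality and the higher Segal conditions. arXiv:2607.24476.

\bibitem{HL} P.~Hackney and J.~Lynd. Higher Segal spaces and partial groups. arXiv:2507.05437.

\bibitem{KM} J.~Kock and T.~J. Mikhail. Abacus bicomodule configurations and the Bergner--Osorno--Ozornova--Rovelli--Scheimbauer equivalence. arXiv:2501.16491.

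\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}, volume 170 of \emph{Annals of Mathematics Studies}. Princeton University Press, 2009.

\bibitem{OR} V.~Ozornova and M.~Rovelli. Waldhausen's $S_\bullet$-construction. arXiv:2412.17398.

\bibitem{Pog} T.~Poguntke. Higher Segal structures in algebraic $K$-theory. arXiv:1709.06510.

\bibitem{Rov} M.~Rovelli. The $S_\bullet$-construction as an equivalence between 2-Segal spaces and stable augmented double Segal spaces. arXiv:2412.17400.

\bibitem{Walde} T.~Walde. Higher Segal spaces via higher excision. \emph{Theory Appl. Categ.}, 35, 2020. arXiv:1906.10619.

\bibitem{Wald} F.~Waldhausen. Algebraic $K$-theory of spaces. In \emph{Algebraic and geometric topology}, volume 1126 of \emph{Lecture Notes in Math.}, pages 318--419. Springer, 1985.

\end{thebibliography}

\end{document}
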